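\documentclass[reqno]{amsart}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Additive bases from Hardy fields via Hilbert's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Kumchev and Wierdl solved Waring's problem for the integer parts
of functions from a Hardy field. We give a short proof of their
theorem. It treats all such functions by one argument, and it needs
neither the circle method nor the Hilbert--Kamke theorem.
\end{abstract}

\maketitle

\section{Introduction}

A set of integers is an \emph{asymptotic basis} if, for some fixed $s$,
all large integers are sums of exactly $s$ of its elements. Hilbert
\cite{Hilb09} settled Waring's problem by showing that the $k$th powers
have this property, and Kamke \cite{Kamk21} extended his result to the
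values of polynomials.

The first result for non-integer exponents is due to Segal
\cite{Segal}, who treated the sequence $[n^c]$. Deshouillers
\cite{Desh73} and Arkhipov and Zhitkov \cite{ArZh84} bounded the number
of summands needed in that problem. Recently, Madritsch \cite{Madr26}
used the circle method to study the number of representations when
$n^c$ is replaced by a linear combination of real powers.

Chan, Kumchev and Wierdl \cite{CKW} considered the sequence $[f(n)]$
for a positive function $f$ from a \emph{Hardy field}, that is, from a
field of germs at $+\infty$ of real functions that is closed under
differentiation. Examples are $x^2\log x$ and
$\pi x^3 + x^{\sqrt 2}$. They imposed the growth condition
\begin{equation}\label{growth}
  f(x) \ll x^k \quad \text{for some } k \in \mathbb N,
\end{equation}
and they kept $f$ away from the rational polynomials by requiring that
\begin{equation}\label{far}
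  |f(x) - g(x)| \to \infty \quad \text{for each } g \in \mathbb Q[x].
\end{equation}
As in \cite{CKW}, a germ is turned into a function on $[1,\infty)$ by a
large integer shift of the variable, which preserves all the
hypotheses. The main result of \cite{CKW} is the following.

\begin{bigthm}\label{thmA}
  Let $f$ be a positive function from a Hardy field for which
  \eqref{growth} and \eqref{far} hold. Then the integers $[f(n)]$,
  $n \in \mathbb N$, form an asymptotic basis.
\end{bigthm}

The proof in \cite{CKW}, the only one that we know of, splits $f$ into
a polynomial and a non-polynomial part. If the latter grows at least
like a power of $x$, it uses the circle method and van der Corput's
estimates. Otherwise, it quotes the solution of the Hilbert--Kamke
problem and Boshernitzan's density theorem \cite{Bosh94}. We use none
of these results, and we do not assume Hilbert's theorem. Beyond
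calculus, convexity and one standard fact about Hardy fields, we quote
only Lagrange's four-square theorem and Weyl's theorem on polynomials
modulo one. The main step is the next statement, in which \eqref{far}
plays no part.

\begin{bigthm}\label{thmB}
  Let $f$ be a function from a Hardy field that tends to $+\infty$ and
  satisfies \eqref{growth}. There is an $s$, depending only on $k$,
  such that every large real number $N$ can be written as
  \[
  N = f(n_1) + \dots + f(n_s) + O(1), \qquad n_1, \dots, n_s \in \mathbb N.
  \]
\end{bigthm}

The idea is that the problem is easy if minus signs are allowed, since
one can then use finite differences. To remove the minus signs, we find
a single number $M$ such that, for every integer $n$ in a long
interval, $M - f(n)$ is a sum of boundedly many values of $f$, up to a
bounded error. We can then cover one interval whose length is a small
power of its position, and the greedy algorithm does the rest.

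This plan comes from Dress's simplification \cite{Dres72} of Hilbert's
proof for $k$th powers (see also Pollack \cite{Poll11}). Dress used
Hilbert's identity to remove the minus signs from the ``easier'' Waring
problem. From \cite{CKW} we take the reduction to bounded gaps and the
use of a Taylor expansion at a large integer. Our contribution is to
observe that Dress's device, applied in all degrees at once, passes
through the Taylor expansion, and to choose differences that work for
every $f$. Unlike the circle method, the argument gives neither a good
value of $s$ nor a count of the representations.

\section{Preliminaries}

\paragraph{\bf Notation.} We denote by $[\theta]$ the integer part of
$\theta$, and by $|a|$ the Euclidean length of a vector $a$. The set of
sums of $s$ elements of $\mathcal A$, with repetitions allowed, is
$s\mathcal A$. Constants implied by $\ll$ and $O$ may depend on $k$ and
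on the function under discussion. We put $\Delta_h u(x) = u(x+h) - u(x)$
and $\Delta = \Delta_1$. For positive $h_1, \dots, h_j$, the mean value
theorem applied $j$ times gives
\begin{equation}\label{mvt}
  \Delta_{h_1} \cdots \Delta_{h_j} u(x) = h_1 \cdots h_j \, u^{(j)}(\xi),
  \qquad x \le \xi \le x + h_1 + \dots + h_j.
\end{equation}

\subsection{Hardy fields}

Every Hardy field lies in one that contains the real constants and all
the real powers $x^c$ (see \cite{Bosh94}). We fix such a field
$\mathfrak H$ containing $f$. A nonzero element of $\mathfrak H$ is
invertible, so its sign is eventually constant. Hence any two elements
are eventually comparable. Moreover, each element is eventually
monotone and so has a limit in $[-\infty, +\infty]$.

\begin{lemma}\label{lem:hardy}
  Let $u \in \mathfrak H$ satisfy $u(x) \ll x^k$, where $k \in \mathbb N$.
  \begin{itemize}
  \item[(a)] For each fixed $j \ge 0$, we have $u^{(j)}(x) \ll x^{k-j}$
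    as $x \to \infty$.
  \item[(b)] If $u$ is positive on $[1,\infty)$, there is a constant $C$
    such that $\Delta u(n) \le C u(n)^{1-1/k}$ for all $n \in \mathbb N$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) It is enough to show, for any real $c$, that $u \ll x^c$ implies
  $u' \ll x^{c-1}$. Since $u(2x) - u(x) = xu'(\xi)$ with
  $x \le \xi \le 2x$, the function $x^{1-c}u'(x)$ is bounded along a
  sequence tending to infinity. Its limit is therefore finite.

  (b) Eventually $u'/u \le (k+1)/x$, for otherwise the reverse
  inequality would hold eventually and would give $u \gg x^{k+1}$.
  Integrating, we get $u(n+1) \le (1 + 1/n)^{k+1}u(n)$ for large $n$.
  The claim follows because $1/n \ll u(n)^{-1/k}$.
\end{proof}

The next lemma is due to Boshernitzan \cite{Bosh94}. We deduce it
directly from Weyl's theorem \cite{Weyl16} that a non-constant real
polynomial with irrational leading coefficient takes values on
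$\mathbb N$ that are dense modulo one.

\begin{lemma}\label{lem:dense}
  If $u \in \mathfrak H$ satisfies \eqref{growth} and \eqref{far}, then
  the numbers $u(n)$ are dense modulo one.
\end{lemma}

\begin{proof}
  Let $j \ge 0$ be the least integer such that $(u-g)^{(j+1)} \to 0$
  for some $g \in \mathbb Q[x]$. It exists by Lemma~\ref{lem:hardy}(a).
  We may take $g(0) = 0$. If $D$ is a common denominator of the
  coefficients of $g$, then $g(Dn) \in \mathbb Z$, so it suffices to
  prove the lemma for $w(x) = (u-g)(Dx)$.

  Let $\alpha = \lim w^{(j)}(x)$. If $j = 0$, then $\alpha$ is infinite
  by \eqref{far}. If $j \ge 1$, then $\alpha$ is infinite or
  irrational, since otherwise adding $\alpha D^{-j}x^j/j!$ to $g$ would
  lower $j$. By \eqref{mvt}, $\Delta^j w(n) \to \alpha$ and
  $\Delta^l w(n) \to 0$ for each $l > j$. When $\alpha$ is infinite,
  $\Delta^j w(n)$ thus diverges by steps that tend to zero, and every
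  point of $\mathbb R/\mathbb Z$ is a limit point of it. This settles
  the case $j = 0$.

  For $j \ge 1$, we have shown that $\Delta^j w(n)$ has an irrational
  limit point $\beta_j$ modulo one. By compactness, there is a sequence
  $n_i \to \infty$ along which $\Delta^l w(n_i) \to \beta_l \pmod 1$ for
  $0 \le l \le j$ and suitable $\beta_0, \dots, \beta_{j-1}$. For each
  fixed $h \in \mathbb N$,
  \[
  w(n_i + h) = \sum_{l=0}^h \binom hl \Delta^l w(n_i)
  \longrightarrow \sum_{l=0}^j \binom hl \beta_l \pmod 1.
  \]
  As $h$ varies, these limits are dense by Weyl's theorem.
\end{proof}

\subsection{Hilbert's identity}

We need a version of Hilbert's identity that holds in several degrees
at once. The proof adapts the classical convexity argument, which goes
back to Hilbert \cite{Hilb09} (see Ellison \cite{Elli71}). The idea of
prescribing one of the vectors is Dress's.

\begin{lemma}\label{lem:hilbert}
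  For each $K \in \mathbb N$ there are $v_1, \dots, v_t \in \mathbb Z^5$,
  not necessarily distinct, with $v_1 = (1,0,0,0,0)$ and with the
  following property. For every real polynomial $T$ of degree at most
  $K$, the sum
  \[
  T(v_1 \cdot a) + \dots + T(v_t \cdot a) \qquad (a \in \mathbb R^5)
  \]
  depends only on $|a|$.
\end{lemma}

For example, when $K \le 3$ the five coordinate vectors and their
negatives will do.

\begin{proof}
  Let $W$ be the space of real polynomials in $a$ of degree at most
  $K$, taken modulo those that are polynomials in $|a|^2$. Let
  $p_v \in W$ be the class of $\sum_{j=0}^K (v \cdot a)^j$, and let
  $\mathcal C$ be the cone of finite non-negative combinations of the
  $p_v$ with $v \in \mathbb Z^5$. We claim that $\mathcal C$ equals its
  linear span.

  If not, the separation theorem for convex sets, applied in that span,
  gives a linear functional $\ell$ on $W$ that is non-negative and not
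  identically zero on $\mathcal C$. Then $P(v) = \ell(p_v)$ is a
  nonzero polynomial in $v$ that is non-negative on $\mathbb Z^5$. Its
  homogeneous part of highest degree is $Q(v) = \ell((v \cdot a)^j)$
  for some $j$. Since $Q(v) = \lim_{m \to \infty} m^{-j}P(mv)$, we have
  $Q \ge 0$ on $\mathbb Z^5$, and hence on $\mathbb R^5$ by homogeneity
  and continuity. However, the mean of $(v \cdot a)^j$ over the sphere
  $|v| = 1$ is zero for odd $j$ and a multiple of $|a|^j$ for even $j$,
  so it vanishes in $W$. Thus $Q$ has mean zero on the sphere, which
  forces $Q = 0$. This contradiction proves the claim.

  In particular $-p_{v_1} \in \mathcal C$. So there are
  $v_2, \dots, v_t \in \mathbb Z^5$, positive $\lambda_i$ and real
  $\mu_j$ with
  \[
  \sum_{i=1}^t \lambda_i \sum_{j=0}^K (v_i \cdot a)^j
  = \sum_{0 \le j \le K/2} \mu_j |a|^{2j}.
  \]
  This is a homogeneous linear system in the $\lambda_i$ and $\mu_j$
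  with integer coefficients, so its rational solutions are dense in its
  real solutions. We may therefore take the $\lambda_i$ to be positive
  integers and then, by repeating vectors, to be all equal to $1$.
  Comparing homogeneous parts, we see that each sum
  $\sum_i (v_i \cdot a)^j$ with $j \le K$ depends only on $|a|$.
\end{proof}

\subsection{From bounded gaps to a basis}

The last lemma is the one used for the same purpose in \cite{CKW}, where
it is traced to Erd\H os and Graham and to Nash and Nathanson.

\begin{lemma}\label{lem:basis}
  Let $\mathcal A \subseteq \mathbb Z$ and $s, C \in \mathbb N$. Suppose
  that every large integer is within $C$ of $s\mathcal A$, and that no
  integer $q \ge 2$ divides all differences of elements of $\mathcal A$.
  Then $\mathcal A$ is an asymptotic basis.
\end{lemma}

\begin{proof}
  The differences generate $\mathbb Z$, so $1$ is a sum of $m$ of them
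  for some $m$. Hence $m\mathcal A$ contains two consecutive integers
  $b$ and $b+1$, and $(2Cm)\mathcal A$ contains every integer in
  $[2Cb, 2Cb + 2C]$. For a large integer $N$, choose
  $\sigma \in s\mathcal A$ within $C$ of $N - 2Cb - C$. Then
  $N - \sigma$ lies in that interval, so $N \in (s + 2Cm)\mathcal A$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We may assume that $f$ is positive on $[1,\infty)$, and we write
$\mathcal F = \{ f(n) \mid n \in \mathbb N \}$. It is enough to use
\emph{at most} $s$ summands, because extra copies of $f(1)$ can be
absorbed in the error term.

Let $d$ be the least integer for which $f^{(d)}$ is bounded near
infinity. By Lemma~\ref{lem:hardy}(a), $1 \le d \le k$. If $d = 1$,
then $f(n)$ tends to infinity by bounded steps, and one summand
suffices. So we suppose that $d \ge 2$. In what follows, $X$ is a large
integer and $Y = [X^{7/8}]$. No implied constant depends on $X$, $y$ or
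$N$.

\subsection{Removing minus signs}

Take $v_1, \dots, v_t$ from Lemma~\ref{lem:hilbert} with $K = 8k - 1$,
and let $T$ be the Taylor polynomial of order $K$ of
$y \mapsto f(X + y)$ at $0$. For $y \ll Y$, Lemma~\ref{lem:hardy}(a)
gives
\[
f(X + y) - T(y) \ll Y^{8k}X^{k - 8k} \le 1.
\]
Let $M$ be the common value of $\sum_i T(v_i \cdot a)$ on the sphere
$|a| = Y$.

Now let $y$ be an integer with $0 \le y \le Y$. By Lagrange's theorem,
$Y^2 - y^2$ is a sum of four squares, so some $a \in \mathbb Z^5$ with
$|a| = Y$ has first coordinate $y$. Then $v_1 \cdot a = y$ and
$v_i \cdot a \ll Y$ for all $i$, whence
\[
M = f(X + y) + \sum_{i=2}^t f(X + v_i \cdot a) + O(1).
\]
It follows that $M \ll X^k$ and that
\begin{equation}\label{minus}
  M - f(X + y) \in (t-1)\mathcal F + O(1)
  \qquad (y = 0, 1, \dots, Y).
\end{equation}

\subsection{Covering one interval}

The function $f^{(d-1)}$ is unbounded and $f$ is positive, so
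$f^{(d-1)} \to +\infty$. Since $x^{-5/4}$ is integrable at infinity,
comparability shows that $f^{(d)}(x) > x^{-5/4}$ for large $x$. Put
$H = 1$ if $f^{(d)}(x) \ge x^{-1/2}$ eventually. Otherwise
$f^{(d)}(x) < x^{-1/2}$ eventually, and we put $H = [X^{1/2}]$. In both
cases $Hf^{(d)}$ is positive on $[X, 2X]$, and
\begin{equation}\label{steps}
  X^{-3/4} \ll H f^{(d)}(\xi) \ll 1 \qquad (X \le \xi \le 2X).
\end{equation}

Let $r = 2^{d-2}$, and consider the numbers
\[
L_y = rM + \Delta_H \Delta^{d-2} f(X + y)
\qquad (y = 0, 1, \dots, [Y/2]).
\]
When expanded, the difference consists of $r$ terms $f(X + y')$ and $r$
terms $-f(X + y')$, where $0 \le y' \le Y/2 + H + d \le Y$. We pair
each negative term with one copy of $M$. By \eqref{minus}, this gives
$L_y \in (rt)\mathcal F + O(1)$.

By \eqref{mvt}, $L_{y+1} - L_y = Hf^{(d)}(\xi)$ for some
$\xi \in [X, 2X]$. So \eqref{steps} shows that the $L_y$ increase by
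bounded steps, and that their total increase is
$\gg YX^{-3/4} \gg X^{1/8}$. We conclude that
\begin{equation}\label{interval}
  L_0 + R \in (rt)\mathcal F + O(1)
  \qquad \text{for all real } R \in [0, X^{1/9}].
\end{equation}
Note also that $L_0 \ll X^k$.

\subsection{The greedy algorithm}

Given a large $N$, take $X = [N^{1/(k+1)}]$. Then $L_0 = o(N)$, so the
number $R = N - L_0$ lies in $[0, 2N]$. As long as $R > X^{1/9}$, we
take the largest $n$ with $f(n) \le R$ and replace $R$ by $R - f(n)$.
By Lemma~\ref{lem:hardy}(b),
\[
0 \le R - f(n) < \Delta f(n) \ll R^{1 - 1/k}.
\]
Fix $m = m(k)$ with $(1 - 1/k)^m < 1/(9k + 9)$. After $m$ steps the
remainder would be $\ll N^{(1-1/k)^m} = o(X^{1/9})$, so the process
stops after at most $m$ steps. Thus $N$ is the sum of at most $m$
elements of $\mathcal F$ and a number $L_0 + R$ with
$0 \le R \le X^{1/9}$. By \eqref{interval}, the theorem holds with
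$s = 2^{k-2}t + m$. \qed

\section{Proof of Theorem \ref{thmA}}

Let $\mathcal A = \{ [f(n)] \mid n \in \mathbb N \}$. Condition
\eqref{far} with $g = 0$ shows that $f(x) \to +\infty$. By
Theorem~\ref{thmB}, every large integer is therefore within a bounded
distance of $s\mathcal A$.

Let $q \ge 2$ be an integer. The function $f/q$ also satisfies
\eqref{growth} and \eqref{far}. By Lemma~\ref{lem:dense}, the
fractional parts of the numbers $f(n)/q$ visit both $(0, 1/q)$ and
$(1/q, 2/q)$. Hence $\mathcal A$ meets both of the classes $0$ and $1$
modulo $q$, and $q$ does not divide all the differences. By
Lemma~\ref{lem:basis}, $\mathcal A$ is an asymptotic basis. \qed

\medskip

Apart from ensuring that $f(x) \to +\infty$, condition \eqref{far}
served only to exclude a common divisor. So, for any $f$ as in
Theorem~\ref{thmB}, the integers $[f(n)]$ form an asymptotic basis if
and only if the differences $[f(n)] - [f(1)]$ have greatest common
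divisor $1$. In particular, the proof above includes Hilbert's theorem
and its extension to integer polynomials.

\end{document}
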